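\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\cost}{cost}
\newcommand{\opdi}{\mathbf{opdi}}
\newcommand{\cC}{\mathcal{C}}

\title{A Linear-time Algorithm for Outerplanar Diameter Improvement,\\
and Polynomial-time Algorithms\\ for Bounded Outerplanarity and Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In \textsc{Outerplanar Diameter Improvement}, edges are added to an outerplanar graph so as to minimize its diameter while keeping it outerplanar. Cohen et al.\ solved the decision version in time $O(n^3)$ for connected graphs and $O(n^9)$ in general. We compute the optimal diameter, and a completion attaining it, in time $O(n)$ for every outerplanar graph. We also settle the two generalizations proposed in their paper: the problem is polynomial when the completion must be $k$-outerplanar, for any fixed $k$, and when it must be series-parallel or, more generally, of treewidth at most~$k$. In all cases the target diameter is part of the input.
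\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{completion} of a graph $G$ is a graph obtained from $G$ by adding edges. Most completion problems count the added edges. In the problems considered here edges are free, but the completion must stay in a prescribed sparse class $\cC$, and the goal is to make its diameter small. Formally, $\cC$-\textsc{Diameter Improvement} takes an $n$-vertex graph $G$ and an integer $D$, and asks whether some completion of $G$ in $\cC$ has diameter at most $D$.

The planar case goes back to Dejter and Fellows (see~\cite{DF99}). For each $D$ its \textsc{Yes}-instances form a minor-closed class, so it is fixed-parameter tractable, non-constructively, by the work of Robertson and Seymour~\cite{RS13,RS20}. For embedded inputs, Golovach, Requil\'e, and Thilikos~\cite{GRT15} studied variants with a budget on the new edges, and Lokshtanov, de Oliveira Oliveira, and Saurabh~\cite{LOS18} gave an explicit algorithm running in time $2^{D^{O(D)}}n^{O(D)}$.

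Cohen, Gon\c{c}alves, Kim, Paul, Sau, Thilikos, and Weller~\cite{CGK} proved that the outerplanar case, called \textsc{Outerplanar Diameter Improvement} (\textsc{OPDI}), is polynomial. Their decision algorithm takes time $O(n^3)$ on connected graphs. On disconnected graphs it takes time $O(n^7)$ for odd $D$ and $O(n^9)$ for even $D$. The least diameter $\opdi(G)$ of an outerplanar completion is then found by repeated calls. We are not aware of any faster published algorithm.

Cohen et al.\ also proposed the variants where the completion has fixed outerplanarity or is series-parallel. For connected graphs of maximum degree $\Delta$, de Oliveira Oliveira~\cite{Oli21} solved the $k$-outerplanar variant in time $f(k,D)\,2^{O(\Delta k)}n^{O(k)}$ and the series-parallel variant in time $f(D)\,2^{O(\Delta)}n^{O(1)}$. The embedded $k$-outerplanar variant is solved in~\cite{LOS18} in time $2^{D^{O(D)}}n^{O(k)}$. None of these bounds is polynomial when $D$ is part of the input.

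\vspace{.15cm}
\noindent\textbf{Our results}. In Section~\ref{sec:linear} we compute $\opdi(G)$ and an optimal completion in time $O(n)$, whether or not $G$ is connected (Theorem~\ref{thm:linear}). This running time is optimal. The algorithm rests on an exact formula for $\opdi(G)$ in terms of three eccentricities, none of which involves a constraint on the diameter.

In Section~\ref{sec:general} we solve the problem in time $n^{O(k)}$, for every fixed $k$, when $\cC$ is the class of $k$-outerplanar graphs or of graphs of treewidth at most $k$ (Corollary~\ref{cor:classes}). There is no restriction on $D$, on the degrees, or on the connectivity of $G$. Both cases follow from one theorem on minor-closed classes (Theorem~\ref{thm:general}).

Several ingredients come from earlier work. The odd case of Lemma~\ref{lem:formula} is a special case of a theorem of Chang on chordal graphs~\cite{Chang91}, and the even case is close to Proskurowski's description of the centers of maximal outerplanar graphs~\cite{Pro80}. Filling each face with a star is used in~\cite{CGK} to get a $2$-approximation. Optimizing face distances over embeddings was studied by Bienstock and Monma~\cite{BM90}, and eccentricities of the sides of an edge were used by Farley and Proskurowski~\cite{FP80}. In Section~\ref{sec:general}, the dynamic program follows the scheme of Arnborg, Corneil, and Proskurowski~\cite{ACP87} (see also~\cite{Oli21}), and our reduction rule plays the role that the removal of branches plays in~\cite{CGK}.

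\vspace{.15cm}
\noindent\textbf{Further research}. In Section~\ref{sec:general} the exponent grows with $k$, and the constants come from Ramsey's theorem. We do not know whether time $f(k)\,n^{O(1)}$ is possible. Our arguments need bounded treewidth, so they do not cover the class of all planar graphs.

\section{Description of the linear-time algorithm}
\label{sec:linear}

Subsection~\ref{sub:three} expresses $\opdi(G)$ by three eccentricities. Subsections~\ref{sub:layouts} and~\ref{sub:local} turn eccentricities into maxima of local terms, which are computed for connected graphs in Subsection~\ref{sub:tables}. The algorithm is assembled in Subsection~\ref{sub:algo}.

\paragraph{Some notation.} For a vertex or a vertex set $Z$ of a graph $H$, let $\ecc(Z,H)=\max_{x\in V(H)}\dist_H(Z,x)$. A \emph{block} is a maximal $2$-connected subgraph or a bridge. We often identify a subgraph or an edge with its vertex set. Outerplanar graphs are always drawn in a disc, with all vertices on the boundary circle. Outerplanarity is preserved when two graphs are glued at a vertex, or along an edge whose ends are consecutive on both circles.

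\subsection{Reducing the diameter to three eccentricities}
\label{sub:three}

A \emph{sun} of an outerplanar graph $H$ is a vertex set formed by a triangle $T$, its \emph{base}, and, for some of the edges $e$ of $T$ (possibly none), a \emph{tip} $z_e\notin T$ adjacent to both ends of $e$. Tips of distinct edges lie in distinct components of $H\setminus T$, since $H$ has no $K_4$-minor. Taking minima over all outerplanar completions of $G$, we let
\begin{itemize}
\item $r_1(G)$ be the least eccentricity of a vertex,
\item $r_3(G)$ be the least eccentricity of a clique (which has at most three vertices), and
\item $\sigma(G)$ be the least eccentricity of a sun whose base is a triangle \emph{of $G$}, or $\infty$ if $G$ has no triangle.
\end{itemize}

\begin{lemma}\label{lem:formula}
For every outerplanar graph $G$,
\[\opdi(G)=\min\{2r_1(G),\ 2r_3(G)+1,\ 2\sigma(G)+2\}.\]
\end{lemma}
\begin{proof}
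Two vertices of a clique are at distance at most $1$, and two vertices of a sun are at distance at most $2$. This gives ``$\le$''.

For ``$\ge$'' we may assume that $n\ge3$. Let $H$ be a maximal outerplanar completion of diameter $D=\opdi(G)$, and let $k=\lfloor D/2\rfloor$. The \emph{sides} of an inner edge $uv$ are the two components of $H\setminus\{u,v\}$. We will declare some sides \emph{heavy} and the others \emph{light}. If every inner edge has a light side, orient the corresponding edge of the weak dual tree away from a light side. A sink is then a triangle $T$ such that all components of $H\setminus T$ are light sides.

If $D=2k+1$, call a side of $uv$ heavy if it has a vertex at distance more than $k$ from $\{u,v\}$. Two heavy sides would give a distance of at least $2k+2$. So $T$ exists, and $r_3(G)\le\ecc(T,H)\le k$.

If $D=2k$, call a side of $uv$ heavy if it has a vertex at distance more than $k$ from at least one of $u$ and $v$. Such a vertex is at distance at least $k$ from both. Suppose first that both sides of $uv$ are heavy, with witnesses $x$ and $y$. A shortest $x$--$y$ path contains $u$, say. Then $x$ and $y$ are at distance exactly $k$ from $u$, and hence $k+1$ from $v$. A vertex $z$ on the side of $x$ with $\dist_H(z,u)>k$ would satisfy $\dist_H(z,v)\ge k$, and so $\dist_H(z,y)>2k$. The other side is symmetric, so $r_1(G)\le\ecc(u,H)\le k$.

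Otherwise $T$ exists. Let $Z$ be the sun with base $T$ and a tip for each inner edge of $T$. A vertex $x\notin Z$ lies on a light side of an edge $e=uv$ of $T$. Up to exchanging $u$ and $v$, the set $\{u,z_e\}$ separates $x$ from $v$. Since $\dist_H(x,v)\le k$, we get $\ecc(Z,H)\le k-1$. If $T$ is a triangle of $G$, then $\sigma(G)\le k-1$.

So let $T=uvw$ with $uv\notin E(G)$. If $uv$ has a tip $z$, replace $uv$ by $wz$. The result is an outerplanar completion of $G$, and distances from $Z$ are unchanged. With or without a tip, $w$ is now adjacent to all other vertices of $Z$, so $r_1(G)\le k$.
\end{proof}

\subsection{Replacing completions by layouts}
\label{sub:layouts}

Let $C$ be a connected outerplanar graph with at least two vertices. We replace each bridge by two parallel \emph{twin} edges bounding a digon. Every block is now bounded by a cycle, whose edges we call \emph{outer}. The other edges are \emph{chords}. By a \emph{face} we always mean an inner face, possibly a digon. These notions do not depend on the drawing. An outer edge lies on one face, and a chord lies on two.

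A \emph{layout} of $C$ is a crossing-free drawing in a disc with all vertices on the circle. It divides the disc into \emph{cells}. These are the faces and the \emph{gaps}, where a gap is bounded by one arc of the circle and a path of outer edges. We identify a gap with this path.

Around a vertex $v$, the edges of each block are consecutive, with its two outer edges first and last. Two outer edges of distinct blocks are \emph{linked} at $v$ if they are consecutive around $v$. As the blocks at $v$ are linearly ordered, two blocks are linked at most once. The gaps are the maximal paths of outer edges in which consecutive edges are linked, so each outer edge lies on exactly one gap.

Conversely, choose independently at each vertex a linear order of its blocks, and the first outer edge of each block. The resulting links are those of a layout: attach the blocks along the block tree, reversing the order at a vertex and reflecting its child blocks as needed. Call a \emph{track} a non-trivial path of outer edges with at most one edge in each block. It follows that the tracks are exactly the paths that are gaps in some layout.

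Given a layout, let $\delta$ be the distance in the graph where two vertices are adjacent if they lie on a common cell. For a cell $K$ and a possibly empty set $S\subseteq V(K)$, the \emph{level} of a vertex $x$ is
\[\ell(x)=\min\{\delta(S,x),\ 1+\delta(K,x)\}.\]
If $S\ne\emptyset$, this is just $\delta(S,x)$. For a face or track $K$, let $\cost(K,S)$ be the minimum of $\max_x\ell(x)$ over the layouts in which $K$ is a cell.

\begin{lemma}\label{lem:levels}
\begin{enumerate}
\item[(a)] Let $H\supseteq C$ be an outerplanar graph drawn in a disc, and let $Z\subseteq V(H)$. Let $K$ be a cell of the induced layout of $C$ such that $Z\cap C\subseteq K$ and all vertices of $Z\setminus C$, if any, lie on the arc of $K$. Then $\max_{x\in C}\dist_H(Z,x)\ge\cost(K,Z\cap C)$.
\item[(b)] Take a layout attaining $\cost(K,S)$. Let $Z=S$ or, if $K$ is a gap, possibly $Z=S\cup\{z\}$ with $z$ a new vertex on its arc. If $1\le|Z|\le3$, edges can be added to the drawing so that $Z$ becomes a clique of eccentricity at most $\cost(K,S)$.
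\end{enumerate}
\end{lemma}
\begin{proof}
(a) Follow a path of $H$ from $Z$ to $x$. If it starts outside $C$, its first vertex in $C$ lies on $K$. Any two successive vertices of $C$ on the path lie on a common cell, because the path crosses no edge of $C$. So its length is at least $\ell(x)$.

(b) Draw the clique on $Z$ inside $K$. Each resulting region of $K$ is incident with a vertex of $Z$, which we join to the other vertices of that region. In every other cell, join a vertex of minimum level to all the others. Discard parallel edges. By induction on the level, each $x$ is within distance $\ell(x)$ of $Z$.
\end{proof}

For $j\in\{0,1,2\}$, let $\rho_j(C)$ be the minimum of $\cost(K,S)$ over tracks $K$ and sets $S$ with $|S|\le j$. Define $\rho_3(C)$ in the same way, but allow $K$ to be a face as well. For a one-vertex graph set $\rho_0=1$ and $\rho_1=\rho_2=\rho_3=0$. Note that $\rho_0\ge\rho_1\ge\rho_2\ge\rho_3$.

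\begin{lemma}\label{lem:components}
For $j\in\{1,3\}$, we have $r_j(G)=\min\max_C\rho_{j_C}(C)$, where $C$ ranges over the components of $G$ and the minimum is over non-negative integers $j_C$ with sum $j$.
\end{lemma}
\begin{proof}
Let $Z$ be a clique of size at most $j$ in an outerplanar completion $H$, and let $C$ be a component of $G$. If $Z\subseteq C$, then $Z$ lies on one cell of $C$, which can be taken to be a gap if $j=1$. By Lemma~\ref{lem:levels}(a), $\ecc(Z,H)\ge\rho_j(C)$. Otherwise $Z\setminus C$ is non-empty and connected. It lies on the arc of one gap, and this gap contains $Z\cap C$. Hence $\ecc(Z,H)\ge\rho_{|Z\cap C|}(C)$. Both bounds are trivial when $|C|=1$. This proves ``$\ge$''.

Conversely, when $j_C>0$ we may attain $\rho_{j_C}(C)$ with a non-empty set $S_C$. Complete these components by Lemma~\ref{lem:levels}(b). If the positive values $j_C$ are $1,1,1$, join the three chosen vertices by a triangle. If they are $2,1$, complete the first component with a new vertex $z$, and identify $z$ with the chosen vertex of the second. In all cases $\bigcup_C S_C$ becomes a clique. Complete each component with $j_C=0$ using a new vertex, and identify that vertex with a vertex of the clique. All gluings are at single vertices, so the result is outerplanar.
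\end{proof}

\subsection{Dealing with cut vertices and chords}
\label{sub:local}

Let $B$ be a block of $C$ containing $v$. The \emph{branch} $(v,B)$ is the subgraph induced by $v$ and the component of $C\setminus v$ that meets $B$. Let $e$ be an edge of a face $F$ of $B$. The \emph{wing} $(e,F)$ is formed by the faces of $B$ on the same side of $e$ as $F$, together with all branches $(x,B')$ where $x\notin e$ is a vertex of these faces and $B'\ne B$. Minimizing over the layouts of the branch or of the wing alone, we define
\begin{align*}
\alpha(v,B)&=\min\max_x\delta(v,x) &&\text{in the branch $(v,B)$},\\
\beta(v,B)&=\min\min_{\text{gaps }J\ni v}\max_x\delta(J,x) &&\text{in the branch $(v,B)$},\\
\omega(e,F,U)&=\min\max_x\delta(U,x) &&\text{in the wing $(e,F)$, for $\emptyset\ne U\subseteq e$}.
\end{align*}
We \emph{rank} the blocks at $v$ by non-increasing $\alpha+\beta$. Since $\beta\le\alpha\le\beta+1$, both $\alpha$ and $\beta$ are non-increasing in this order. Given a list $\mathcal E$ of one or two blocks at $v$, let $B_1,B_2,\dots$ be the \emph{other} blocks at $v$ in order of rank. For $g\in\{0,1,2\}$ set
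\[\gamma_g(v;\mathcal E)=\max\{\beta(v,B_1),\ \alpha(v,B_{g+1})\},\]
where a missing block contributes $0$. This is the least possible maximum when at most $g$ of the blocks $B_i$ are charged $\beta$ and the others are charged $\alpha$. It depends only on the five highest-ranked blocks at~$v$.

Now let $K$ be a face or a track, and let $S\subseteq V(K)$. Put $\lambda(v)=0$ for $v\in S$ and $\lambda(v)=1$ for $v\in K\setminus S$. The \emph{free} edges are the outer edges of $K$ if $K$ is a face, and the twins of edges of $K$ if $K$ is a track. Let $g(v)\le2$ be the number of free edges $uv$ with $\lambda(u)<\lambda(v)$. The \emph{pieces} of $K$ are
\begin{itemize}
\item the wings $(e,F)$, where $e$ is an edge of $K$ and $F\ne K$, and
\item the branches $(v,B)$, where $v\in K$ and $B$ has no edge of $K$.
\end{itemize}
They meet only in vertices of $K$, and together with $K$ they cover $C$.

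\begin{lemma}\label{lem:local}
The value $\cost(K,S)$ is the maximum of the following \emph{terms}:
\begin{itemize}
\item for each $v\in K$, the term $\lambda(v)+\gamma_{g(v)}(v;\mathcal E_v)$, where $\mathcal E_v$ lists the blocks of the edges of $K$ at $v$;
\item for each edge $e=uv$ of $K$ lying on a face $F\ne K$, the term $\min\{\lambda(u),\lambda(v)\}+\omega(e,F,U_e)$, where $U_e$ is the set of ends of $e$ attaining this minimum.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a layout in which $K$ is a cell. It induces a layout of each piece $P$, with distance $\delta_P$. A branch $P$ at $v$ is \emph{favored} if one of its outer edges is linked at $v$ to a free edge $uv$ with $\lambda(u)<\lambda(v)$. This outer edge is unique, because the blocks of $\mathcal E_v$ are consecutive at $v$. Let $J_P$ be the gap of $P$ that starts with it. Define $\ell'=\lambda$ on $K$, and for $x$ in a piece $P$ let
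\[
\ell'(x)=\begin{cases}
\min\{\lambda(u),\lambda(v)\}+\delta_P(U_e,x)&\text{if $P$ is a wing at $e=uv$},\\
\lambda(v)+\delta_P(J_P,x)&\text{if $P$ is a favored branch at $v$},\\
\lambda(v)+\delta_P(v,x)&\text{if $P$ is any other branch at $v$}.
\end{cases}
\]
These definitions agree on $K$, and $\ell'\ge1$ outside $K$.

\begin{claim}\label{cl:two}
If a gap $J\ne K$ contains two vertices of $K$, then they are the ends of a free edge of $J$.
\end{claim}
\begin{proof}
If $K$ is a face, the subpath of $J$ between them stays in one block. So it is a single outer edge, and this edge belongs to $K$. If $K$ is a gap, the subpaths of $J$ and $K$ between them traverse the same blocks, using one edge in each. As $J$ and $K$ share no edge, the first subpath consists of twins of edges of the second. It has only one edge, since otherwise two blocks would be linked twice.
\end{proof}

\begin{claim}
$\ell=\ell'$.
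\end{claim}
\begin{proof}
The vertices of a cell of a piece lie on a common cell of $C$. For a favored branch, $J_P$ lies on a common cell with a vertex of $S$. Hence $\ell\le\ell'$.

For the converse it suffices to show that $\ell'$ varies by at most $1$ on each cell. This is clear for $K$, for the other faces, and for gaps disjoint from $K$, as each of the latter two lies in one piece. Let $J\ne K$ be a gap meeting $K$. Each $x\in J\setminus K$ shares a gap of its piece with the nearest vertex $v\in K$ along $J$, so $1\le\ell'(x)\le\lambda(v)+1$. This settles the case where $\lambda$ is constant on $J\cap K$.

Otherwise, by Claim~\ref{cl:two}, $J$ meets $K$ exactly in the ends of a free edge $uv$ with $\lambda(u)=0$ and $\lambda(v)=1$. If $J$ continues beyond $v$, it enters a block outside $\mathcal E_v$, again because no two blocks are linked twice. That portion of $J$ is therefore the gap $J_P$ of a favored branch. So $\ell'\le1$ on all of $J$.
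\end{proof}

It remains to minimize over layouts. The links at a vertex outside $K$ concern only one piece, so the layouts of the pieces can be chosen independently. At $v\in K$, the free edges are extreme edges of the consecutive group of blocks $\mathcal E_v$. Hence at most $g(v)$ branches at $v$ are favored, and any $g(v)$ or fewer can be favored together, each through either of its gaps at $v$. The best choice gives $\gamma_{g(v)}(v;\mathcal E_v)$.
\end{proof}

Applying Lemma~\ref{lem:local} inside a wing or a branch gives recurrences. For an outer edge $e$, let $F_e$ be its face.

\begin{corollary}\label{cor:rec}
\begin{enumerate}
\item[(i)] For $S\subseteq V(F)$, the cost of $(F,S)$ in the wing $(e,F)$ is obtained from the terms of $(F,S)$ in $C$ by dropping the term of $e$ and replacing the term of each end $v$ of $e$ by $\lambda(v)$. For $S=U\subseteq e$ non-empty, this cost is $\omega(e,F,U)$.
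\item[(ii)] If $e=vu$ is an outer edge of $B$, then $\alpha(v,B)=\max\{\omega(e,F_e,\{v\}),\,1+\gamma_g(u;B)\}$, where $g=2$ if $B$ is a digon and $g=1$ otherwise.
\item[(iii)] $\beta(v,B)=\min_{e=vu}\max\{\omega(e,F_e,e),\,\gamma_1(u;B)\}$, where $e$ ranges over the two outer edges of $B$ at $v$.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (i) is immediate. Item (ii) follows by comparing (i) with the terms of $(F_e,\{v\})$ in the branch. For (iii), note that $\beta(v,B)+1$ is the least value of $\cost(J,\emptyset)$ in the branch over tracks $J$ starting at $v$. Subtract $1$ from all terms. The first edge $e=vu$ contributes $\omega(e,F_e,e)$. If $J$ stops at $u$, the rest contributes $\gamma_0(u;B)$. If it continues in a block $B'$, the rest contributes at best $\max\{\gamma_0(u;B,B'),\beta(u,B')\}$. The least of these alternatives is $\gamma_1(u;B)$.
\end{proof}

\subsection{The tables for connected outerplanar graphs}
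\label{sub:tables}

Two more values are needed for suns. Let $\omega^+(e,F)$ be the minimum of $\cost(F,e\cup\{z\})$ in the wing $(e,F)$, over $z\in F$. Let $\alpha^+(v,B)$ be the minimum of $\cost(K,\{v,z\})$ in the branch $(v,B)$, over tracks $K$ starting at $v$ and vertices $z\in K$.

\begin{lemma}\label{lem:tables}
In time $O(|C|)$ one can compute all values $\alpha,\beta,\omega,\alpha^+,\omega^+$, the five highest-ranked blocks at every vertex, and $\rho_0(C),\dots,\rho_3(C)$.
\end{lemma}
\begin{proof}
The blocks, their outer cycles, and their faces can be found in linear time~\cite{Mit79}. There are $O(|C|)$ pairs $(v,B)$ and $(e,F)$.

\smallskip\noindent\emph{One face.} Suppose that the values $\gamma$ and $\omega$ occurring in the terms of a face $F$ are known. A term depends on $S$ through at most three vertices, and a vertex affects at most five terms. In time $O(|F|)$ we select the $19$ largest terms of $(F,\emptyset)$. Passing to a set $S$ with $|S|\le3$ alters at most $15$ terms, and passing to a wing alters at most $3$ more. So a largest term of $(F,S)$, in $C$ or in a wing $(e,F)$, is then found in constant time.

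We can also minimize in constant time over all $S\supseteq S_0$ with $|S|\le3$. Indeed, a set that is better than $S_0$ must change a fixed largest term of $(F,S_0)$. It therefore contains one of at most three further vertices, on which we branch.

\smallskip\noindent\emph{One block.} Suppose that $\gamma_g(x;B)$ is known for all $x\in B$ and all $g$. Root the weak dual tree of $B$. Going up, compute $\omega(e,F,\cdot)$ for the chord $e$ between $F$ and its parent. By Corollary~\ref{cor:rec}(i), this does not need the term of $e$. Going down, all terms of $F$ are available, and we compute $\omega(e,F,\cdot)$ for its other edges. Items (ii) and (iii) then give $\alpha(v,B)$ and $\beta(v,B)$ for all $v\in B$. This takes time $O(|B|)$. The values $\gamma_g(v;B)$ have no influence on $\alpha(v,B)$ and $\beta(v,B)$.

\smallskip\noindent\emph{All blocks.} Root $C$ at a vertex, so that each block has a parent vertex. Going up the block tree, process each block $B$ with $0$ in place of $\gamma_g(v;B)$ at its parent $v$. This gives the correct $\alpha(v,B)$ and $\beta(v,B)$. Going down, process each block again with all the correct values. The five highest-ranked blocks at a vertex are selected twice, first among its child blocks and then among all its blocks, in time linear in their number. We now know all $\alpha$, $\beta$, and $\omega$. The first step then gives all $\omega^+$, and the least cost of a face with $|S|\le3$.

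\smallskip\noindent\emph{Tracks.} For $i,g\in\{0,1\}$ and $j\le3$, consider the pairs $(K,S)$ where $K$ is a track starting at $v$ with an edge of $B$, $\lambda(v)=i$, $g(v)=g$, and $|S\setminus\{v\}|\le j$. Let $\pi(v,B,i,g,j)$ be the minimum, over these pairs, of the largest term other than that of $v$. It is $\infty$ if there is no such pair.

To compute it, try both first edges $vu$ and the values $i'=\lambda(u)$ compatible with $g$ and $j$. This fixes the term of $vu$ and the contribution $g_1\in\{0,1\}$ of $B$ to $g(u)$. If $K$ stops at $u$, the only other term is $i'+\gamma_{g_1}(u;B)$. If $K$ continues in a block $B'\ne B$ that contributes $g_2$ to $g(u)$, the other terms give at best
\[\max\{\,i'+\gamma_{g_1+g_2}(u;B,B'),\ \ \pi(u,B',i',g_2,j-1+i')\,\}.\]
The first entry is the same for all $B'$ outside the five highest-ranked blocks at $u$. Among those $B'$ it is enough to keep, for each choice of the last three arguments, the two with smallest $\pi$, since one of the two differs from $B$. Each value of $\pi$ is thus a minimum of $O(1)$ expressions. One pass up and one pass down the block tree compute all of them, with the lists at each vertex built twice as before.

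Finally, $\alpha^+(v,B)=\pi(v,B,0,0,1)$, and the least cost of a track with $|S|\le j$ is
\[\min_{v,B,i,g}\max\{\,i+\gamma_g(v;B),\ \pi(v,B,i,g,j-1+i)\,\}.\qedhere\]
\end{proof}

\subsection{The algorithm for arbitrary outerplanar graphs}
\label{sub:algo}

It remains to compute $\sigma(G)$. A triangle $T$ of $G$ is a face of its component. We now count the other components of $G$ among the pieces of $T$. Each piece has two values, and may be assigned to certain edges of $T$:
\begin{center}
\begin{tabular}{llll}
\hline
piece & plain value & reduced value & may be assigned to\\
\hline
wing $(e,F)$ & $\omega(e,F,e)$ & $\omega^+(e,F)$ & the chord $e$\\
branch $(v,B)$ & $\alpha(v,B)$ & $\alpha^+(v,B)$ & an outer edge of $T$ at $v$\\
component $C'$ & $\rho_0(C')$ & $\rho_1(C')$ & an outer edge of $T$\\
\hline
\end{tabular}
\end{center}
An \emph{assignment} is a matching between pieces and edges of $T$ that obeys the last column. Its \emph{value} is the maximum of the reduced values of the assigned pieces and the plain values of the others, or $0$ if there is no piece.

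\begin{lemma}\label{lem:sun}
The least eccentricity of a sun with base $T$ in an outerplanar completion of $G$ equals the least value of an assignment.
\end{lemma}
\begin{proof}
Let $Z$ be such a sun in a completion $H$. The vertices of $T$ cut the circle into three open arcs $I_e$, one for each edge $e$ of $T$, and $z_e\in I_e$ whenever the tip $z_e$ exists. For each piece $P$, the graph $P\setminus T$ is connected, so it lies in one arc $I_e$ and contains at most one tip. Here $e$ is the chord of $P$ if $P$ is a wing, and $e$ contains $v$ if $P$ is a branch at $v$. If a chord $e$ has a tip, the triangle $e\cup\{z_e\}$ is drawn inside the face $F\ne T$ of $e$, so $z_e\in F$. Thus, matching each $e$ with the piece containing $z_e$ gives an assignment.

If $P$ is a branch or a component, then $Z\setminus P$ is non-empty and connected, and every vertex of $Z\cap P$ has a neighbor in it. So Lemma~\ref{lem:levels}(a) applies to $P$, $Z$, and a gap of $P$. If $P$ is a wing $(e,F)$, then $e$ separates $P$ from $Z\setminus P$ in $H$, and we apply the same lemma to $P$, $Z\cap P$, and $F$. In each case $\ecc(Z,H)$ is at least the value charged to $P$. (This is trivial for one-vertex components.)

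Conversely, given an assignment, we complete each piece by Lemma~\ref{lem:levels}(b) and attach it to $T$ as follows.
\begin{itemize}
\item A wing is glued along its chord, whose ends are consecutive in every layout of the wing.
\item A branch at $v$ assigned to $uv$ is completed with $u$ as the new vertex. Since $v$ is an end of the chosen gap, $u$ and $v$ are consecutive on the circle. We glue along $uv$.
\item For a component assigned to $e$, the chosen vertex is joined to both ends of $e$.
\item An unassigned branch at $v$ is glued at $v$. An unassigned component is completed with a new vertex, which is identified with a vertex of $T$.
\end{itemize}
Each edge of $T$ is used at most once, so we obtain an outerplanar completion of $G$. The chosen vertices of the assigned pieces form with $T$ a sun of the required eccentricity.
\end{proof}

An assignment uses at most three pieces. Fix three pieces of largest plain value. If some other piece is assigned, then one of these three is not, and the other piece can be unassigned without increasing the value. So only these three pieces need to be considered. For the same reason, in Lemma~\ref{lem:components} we may take $j_C=0$ outside three components of largest $\rho_0$.

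\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{An outerplanar graph $G$.}
\Output{$\opdi(G)$.}
\ForEach{component $C$ of $G$}{compute the tables of Lemma~\ref{lem:tables}\;}
select four components of largest $\rho_0$ (all of them, if there are fewer)\;
compute $r_1$ and $r_3$ by Lemma~\ref{lem:components}\;
$\sigma\gets\infty$\;
\ForEach{triangular face $T$ of $G$}{
$\sigma\gets\min\{\sigma,\ \text{least value of an assignment for }T\}$\;}
\Return $\min\{2r_1,\ 2r_3+1,\ 2\sigma+2\}$\;
\caption{\texttt{OPDI-Linear}\label{alg:linear}}
\end{algorithm}
\medskip

Algorithm~\ref{alg:linear} is correct by Lemmas~\ref{lem:formula}, \ref{lem:components}, and~\ref{lem:sun}.

\paragraph{Running time analysis of Algorithm~\ref{alg:linear}.} The tables take time $O(n)$, and the four selected components determine $r_1$ and $r_3$. There are $O(n)$ triangles. For each of them, the least value of an assignment is determined by four pieces of largest plain value. These can be found among its wings, the five highest-ranked blocks at its vertices, and five components of largest $\rho_0$, which we select once. So each triangle takes constant time.

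To output a completion, we store an optimal choice with each table entry and follow these choices from the optimum. This visits each face and each vertex a bounded number of times, and it yields the links, hence the layouts. The levels are found by breadth-first search in the vertex--cell incidence graphs. The constructions of Lemmas~\ref{lem:levels}(b), \ref{lem:components}, and~\ref{lem:sun} then take linear time. We have proved the following.

\begin{theorem}\label{thm:linear}
Given an outerplanar graph $G$ on $n$ vertices, connected or not, one can compute $\opdi(G)$ and an outerplanar completion of that diameter in time $O(n)$.
\end{theorem}

\section{Completions of bounded outerplanarity or treewidth}
\label{sec:general}

We now treat other target classes. Subsection~\ref{sub:few} gives a dynamic program for graphs in which small separators leave few components. Subsection~\ref{sub:many} shows, by a pumping argument, that among many components one is superfluous. The two are combined in Subsection~\ref{sub:genalgo}.

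\paragraph{Some notation.} A \emph{$q$-decomposition} is a tree decomposition whose bags are non-empty, have at most $q$ vertices, and induce connected subgraphs (see~\cite{DM18}). In a connected graph, adjacent bags of such a decomposition intersect. We fix a minor-closed class $\cC$ and an integer $w\ge1$. All constants may depend on them. A graph of $\cC$ is \emph{maximal} if no edge can be added to it within $\cC$. We consider two properties.
\begin{itemize}
\item[(A)] Every maximal graph is connected and has a $w$-decomposition.
\item[(B)] For disjoint maximal graphs $H_1,H_2$ and vertices $x_i\in H_i$, there are $y_i\in H_i$ with $\dist_{H_i}(x_i,y_i)\le w$ such that $(H_1\cup H_2)+y_1y_2\in\cC$.
\end{itemize}
We assume (A) throughout, and also that $D\le n$. A \emph{solution} for $G$ is a completion in $\cC$ of diameter at most $D$.

\begin{obs}\label{obs:basic}
\begin{enumerate}
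\item[(a)] A minor of a graph of $\cC$ with diameter at most $d$ has a completion in $\cC$ with diameter at most $d$.
\item[(b)] A graph of diameter at most $d$ with a $w$-decomposition has a vertex of eccentricity at most $\lfloor d/2\rfloor+w$.
\end{enumerate}
\end{obs}
\begin{proof}
For (a), extend the branch sets until they cover the graph, and contract them. For (b), any two balls of radius $\lfloor d/2\rfloor$ intersect or are joined by an edge. By the Helly property of subtrees, some bag meets all of them. Take any vertex of this bag.
\end{proof}

\subsection{Dealing with graphs whose separators leave few components}
\label{sub:few}

A \emph{boundaried graph} $(R,X)$ is a connected graph $R$ with an ordered vertex set $X$ such that $R[X]$ is connected. It is a \emph{part} of $H$ if $H=A\cup R$ for a graph $A$ with $V(A)\cap V(R)=X$. Its \emph{type} is the set of all graphs $A$, glued to $R$ along $X$, for which $A\cup R\in\cC$.

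The class $\cC$ is defined by finitely many excluded minors~\cite{RS20}. So it can be recognized in cubic time~\cite{RS13} and is definable in monadic second-order logic. By Courcelle's recognizability theorem~\cite{Cou90}, there are finitely many types for each size of $X$. Two types are distinguished by a fixed graph $A$, so a type is identified by a constant number of membership tests.

A \emph{matrix} on $X$ gives each pair of distinct vertices of $X$ a length in $\{1,\dots,|X|\}$. For a matrix $\mu$, let $R^\mu$ be $R$ with an additional edge of length $\mu(z,z')$ for each such pair. The \emph{vector} of $y\in R$ is $(\dist_R(y,z))_{z\in X}$, and vectors are compared coordinatewise. The \emph{profile} of $(R,X)$ consists of
\begin{itemize}
\item its type, and the matrix of $\dist_R$ on $X$,
\item the set of maximal vectors, and
\item the set of matrices $\mu$ for which $R^\mu$ has diameter at most $D$.
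\end{itemize}
The entries of one vector differ by less than $|X|$. Hence all entries of maximal vectors are within $2|X|$ of the largest one. For bounded $|X|$, graphs with at most $n$ vertices thus have $O(n)$ profiles, and a profile is computable in polynomial time.

Suppose that $H=A\cup R$ has a boundary $X'\subseteq V(A)$. Then \emph{the profile of $(H,X')$ depends only on $A$ and the profile of $(R,X)$}. This is clear for the type. For the distances, add any matrix on $X'$ to $A$. The matrix of $R$ determines the distances between vertices of $A$, and in particular the distance matrix $\mu$ of the whole graph on $X$. The distances from $y\in R$ to $A$ are monotone functions of the vector of $y$. The distances within $R$ are those of $R^\mu$.

\begin{lemma}\label{lem:dp}
Let $q$ and $c$ be constants. Let $G'$ be an $n$-vertex graph in which deleting at most $q$ vertices leaves at most $c$ components. In time $n^{O(q)}$ one can compute, for every $X$, the profiles of all $(R,X)$ such that $R$ is a connected completion of $G'$ having a $q$-decomposition with $X$ as a bag.
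\end{lemma}
\begin{proof}
Call $(Z,V)$ \emph{admissible} if $Z\subseteq V\subseteq V(G')$, $1\le|Z|\le q$, and $V\setminus Z$ is a union of components of $G'\setminus Z$. There are $O(n^q)$ such pairs. For each we store connected completions of $G'[V]$ having a $q$-decomposition with bag $Z$, at most one per profile. We start with the connected completions of $G'[Z]$ for the pairs $(Z,Z)$.

Let $R_1$ and $R_2$ be stored for $(Z_1,V_1)$ and $(Z_2,V_2)$. Suppose that $V_1\cap V_2=Z_1\cap Z_2\ne\emptyset$, that $G'$ has no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$, and that $(Z_1,V_1\cup V_2)$ is admissible. Then we store $R_1\cup R_2$ for the latter pair if its profile is new. Applying this rule exhaustively takes time $n^{O(q)}$.

Any $R$ as in the statement is built by this rule: root its decomposition at $X$, and attach the children of each node one at a time. Replacing $R_1$ or $R_2$ by a graph with the same profile does not change the profile of the union. By induction, the profile of $(R,X)$ is found.
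\end{proof}

\subsection{Reducing the input graph when there are many components}
\label{sub:many}

A \emph{test} is a tuple $\tau=(X,s,\kappa,\nu,\mu,\Phi)$, where $|X|\le2w$, $s\in X$, $\kappa$ is a type, $\nu$ and $\mu$ are matrices on $X$, and $\Phi\subseteq\{-2w,\dots,11w\}^X$. For an integer $\theta$, we say that $(R,X)$ \emph{fits} $(\tau,\theta)$ if
\begin{itemize}
\item[(F1)] its type contains $\kappa$,
\item[(F2)] $\dist_R\le\nu$ on $X$,
\item[(F3)] $R^\mu$ has diameter at most $D$, and
\item[(F4)] each $y\in R$ with $\dist_R(y,s)>\theta$ has vector at most $\theta+\varphi$ for some $\varphi\in\Phi$.
\end{itemize}
Here $\theta$ is added to every coordinate. Fitting is determined by the profile. It is preserved when $\theta$ increases, and when an edge with at most one end in $X$ is contracted.

Given $s$ and $\theta$, the \emph{record} of a part $(R,X)$ of $H$ is the tuple where $\kappa$ is the type of $R$, $\nu$ and $\mu$ are the matrices of $\dist_R$ and $\dist_H$ on $X$, and $\Phi$ consists of the vectors, minus $\theta$, of all $y\in R$ with $\dist_R(y,s)>\theta$. If $H$ has diameter at most $D$ and the record is a test, then $R$ fits it.

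\begin{lemma}\label{lem:replace}
Let $H=A\cup R\in\cC$ have diameter at most $D$, and let $\ecc(s,H)\le D-\theta$. Let $\tau$ be a test equal to the record of $(R,X)$, except that $\mu$ may be larger. If $(R',X)$ fits $(\tau,\theta)$, then $H'=A\cup R'$ is in $\cC$ and has diameter at most $D$. Moreover, $\dist_{H'}\le\dist_H$ on $A$, and $\dist_{H'}\le\dist_{(R')^\mu}$ on $R'$.
\end{lemma}
\begin{proof}
By (F1), $H'\in\cC$. By (F2), distances between vertices of $A$ do not increase. In particular $\dist_{H'}\le\mu$ on $X$. This gives the last inequality, and then (F3) handles the pairs in $R'$. Let $x\in A$ and $y\in R'$. If $\dist_{R'}(y,s)\le\theta$, then $\dist_{H'}(x,y)\le\ecc(s,H)+\theta\le D$. Otherwise, by (F4), the vector of $y$ is at most the vector of some $y_0\in R$, and $\dist_{H'}(x,y)\le\dist_H(x,y_0)\le D$.
\end{proof}

Let $S\subseteq V(G)$ with $|S|<w$. A component $C$ of $G\setminus S$ is \emph{full} if its neighborhood is exactly $S$. It is \emph{small} if it has a completion in $\cC$ of diameter at most $D-10w$.

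A \emph{slot} is a pair $(\tau,Y)$, where $\tau$ is a test whose set $X$ consists of $S$ and some new vertices, and $Y$ is a graph on $X$. Up to renaming the new vertices, the number of slots is bounded by a constant. A full component $C$ \emph{passes} the slot \emph{at $\theta$} if $G[C\cup S]\cup Y$ has a connected completion that fits $(\tau,\theta)$ and has a $3w$-decomposition with bag $X$.

\begin{lemma}\label{lem:pump}
There is a constant $N_0$ with the following property. Let $C_0$ be a full component of $G\setminus S$ such that $G\setminus C_0$ has a solution. Let $\mathcal F$ be a family of other full components, none of which is small if $S=\emptyset$. Then there is an integer $\theta\in[-8w,D]$ such that, for any $N_0$ members of $\mathcal F$, some slot satisfies both of the following:
\begin{itemize}
\item[(i)] one of these members passes it at $\theta$;
\item[(ii)] if $C_0$ passes it at $\theta$, then $G$ has a solution.
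\end{itemize}
\end{lemma}
\begin{proof}
Let $H$ be a maximal solution for $G^-=G\setminus C_0$. If $S\ne\emptyset$, fix $s\in S$, let $o$ be a vertex farthest from $s$ in $H$, and set $\theta=D-\ecc(s,H)$. If $S=\emptyset$, take $o$ with $\ecc(o,H)\le\lfloor D/2\rfloor+w$, and set $\theta=\lfloor D/2\rfloor-8w$. Root a $w$-decomposition of $H$ at a bag containing $o$. After duplicating bags, each node has at most two children.

Let $N_0$ members of $\mathcal F$ be given. A \emph{chain} is a sequence of nodes $t_0,\dots,t_m$, each a descendant of the previous one. We write $X_j$ for the bag of $t_j$, and $H_{\ge j}$ for the subgraph induced by the bags at $t_j$ and below. Let $H_{\le j}=H\setminus(H_{\ge j}\setminus X_j)$. For $a<b$, let $R_{a,b}=H_{\ge a}\cap H_{\le b}$. This graph is connected, and its \emph{interior} is $R_{a,b}\setminus(X_a\cup X_b)$.

\begin{claim}\label{cl:chain}
For every $m$, if $N_0$ is large enough, there is a chain $t_0,\dots,t_m$ such that
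\begin{itemize}
\item[(a)] the interior of each $R_{j-1,j}$ contains one of the given components,
\item[(b)] all bags $X_j$ contain $S$ and a common vertex $s$ with $\ecc(s,H)\le D-\theta$, and
\item[(c)] $\dist_H(y,X_j)\le\theta+9w$ for all $j$ and all $y\in H_{\ge j}$.
\end{itemize}
\end{claim}
\begin{proof}
Let $h(t)$ count the given components that lie in the bags below $t$ and avoid the bag of $t$. A bag meets at most $w$ components. Hence $h\ge N_0-w$ at the root, $h=0$ at the leaves, and every other node $t$ has a child with $h\ge h(t)/2-w$. Walk down from the root $t_0$ along such children, and let $t_j$ be the first node with $h(t_j)<h(t_{j-1})-w$. Then (a) holds. Also $h(t_j)\ge(h(t_{j-1})-3w)/2$, so the length of the chain tends to infinity with $N_0$.

Discard the first and last nodes. Each remaining bag separates two full components, so it contains $S$. Moreover, each $H_{\ge j}$ contains a given component. For $y\in H_{\ge j}$ we have
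\begin{equation}\label{eq:sep}
\dist_H(o,X_j)+\dist_H(X_j,y)\le\dist_H(o,y).
\end{equation}
If $S\ne\emptyset$, then (b) holds. As $\dist_H(o,X_j)\ge\ecc(s,H)-w$, inequality~\eqref{eq:sep} gives (c).

If $S=\emptyset$, then (c) follows directly from~\eqref{eq:sep}. The same inequality shows that $H_{\ge j}$ has diameter at most $D+3w-2\dist_H(o,X_j)$. This graph contains a component that is not small, so $\dist_H(o,X_j)<7w$ by Observation~\ref{obs:basic}(a). A shortest path from $o$ to the last bag thus has at most $7w$ vertices, and it meets all bags of the chain. One of its vertices, $s$, lies in at least a $1/(7w)$ fraction of them, and $\ecc(s,H)\le\lfloor D/2\rfloor+8w\le D-\theta$. We keep only the bags containing $s$.
\end{proof}

By (b), $R_{a,b}$ is a part of $H$ with connected boundary $X_a\cup X_b$. By (c), its record is a test. Order each bag, and color each pair $a<b$ by
\begin{itemize}
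\item the sizes of $X_a$ and $X_b$, the pairs of positions where they coincide, and the positions of $s$ and of each vertex of $S$,
\item the record of $R_{a,b}$, indexed by positions, and
\item the maximum number of disjoint $X_a$--$X_b$ paths in $G^-$.
\end{itemize}
The number of colors is bounded, and Claim~\ref{cl:chain} is inherited by subchains. By Ramsey's theorem we may assume that all pairs have the same color, with $m$ as large a constant as we wish. Let $\tau$ be the common record.

Let $\mathcal P$ be a maximum family of disjoint $X_0$--$X_m$ paths in $G^-$. Each vertex of $S$ is a one-vertex path of $\mathcal P$, so no path of $\mathcal P$ meets the components in (a). The \emph{itinerary} of an index $j$ lists, for each $P\in\mathcal P$, the positions of $X_j$ visited by $P$, in order. It also says, for any two consecutive visits, whether the subpath between them lies in $H_{\le j}$; if not, that subpath lies in $H_{\ge j}$. There are boundedly many itineraries. So for large $m$, two indices $a$ and $b$ with $a+2\le b<m$ have the same itinerary.

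Let $H^*$ be obtained from $H_{\le b}$ and a disjoint copy of $H_{\ge a}$ by identifying $X_b$ with the copy of $X_a$, position by position. Thus the stretch between $t_a$ and $t_b$ occurs twice. The vertices of $S\cup\{s\}$ are identified with their own copies. Let $R^*$ be the second occurrence of $R_{a,a+1}$, that is, the one in the copy.

\begin{claim}\label{cl:star}
The graph $H^*$ is in $\cC$ and has diameter at most $D$. Moreover, Lemma~\ref{lem:replace} applies to its part $R^*$ with the test $\tau$.
\end{claim}
\begin{proof}
The graph $H^*$ arises from $H$ by replacing $R_{b,m}$ with a copy of $R_{a,m}$, which has the same record. So Lemma~\ref{lem:replace} gives the first assertion. It also shows that distances do not increase outside the replaced part, and that distances within the copy of $R_{a,m}$ are at most the corresponding distances in $H$. Hence $\ecc(s,H^*)\le\ecc(s,H)$, and $\dist_{H^*}\le\mu$ on the boundary of $R^*$. The rest of the record depends only on $R^*$.
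\end{proof}

\begin{claim}\label{cl:model}
There is a minor model of $G^-$ in $H^*$ in which each vertex of $S$ represents itself. It uses the interior of $R^*$ only to connect branch sets internally, along copies of subpaths of paths of $\mathcal P$.
\end{claim}
\begin{proof}
By Menger's theorem and the choice of colors, $G^-$ has an $X_{b-1}$--$X_b$ separator $Z$ of size $|\mathcal P|$. Each $P\in\mathcal P$ contains an $X_{b-1}$--$X_b$ path. So $Z$ consists of exactly one vertex $z_P$ of each $P$, and $S\subseteq Z\subseteq R_{b-1,b}$.

Let $L$ be the union of the components of $G^-\setminus Z$ that meet $H_{\le b-1}$, and let $M$ be the union of the others. Then $L$ avoids $H_{\ge b}$, and $M$ avoids $H_{\le b-1}$. The vertices of $P$ before $z_P$ are in $L$, and those after $z_P$ are in $M$. In particular, $P$ visits $X_a$ only up to $z_P$, and visits $X_b$ only from $z_P$ on.

Represent each vertex of $L$ by itself, and each vertex of $M$ by its copy. Represent $z_P$ by the union $B_P$ of
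\begin{itemize}
\item the vertices of $P$ from $z_P$ on that lie in $H_{\le b}$, and
\item the copies of the vertices of $P$ up to $z_P$ that lie in $H_{\ge a}$.
\end{itemize}
The sets $B_P$ avoid $L$ and the copy of $M$. They are pairwise disjoint, because each path visits the same positions in $X_a$ and in $X_b$.

Each $B_P$ is connected. Indeed, follow $P$ from $z_P$ to its first visit of $X_b$. As the itineraries agree, any two consecutive visits are joined either by a subpath of $P$ in $H_{\le b}$ or by the copy of a subpath in $H_{\ge a}$. From the last visit, follow the copy of $P$ to the copy of $z_P$. This walk covers $B_P$.

The edges of $G^-[L\cup Z]$ are present in $H_{\le b}$, and those of $G^-[M\cup Z]$ are present in the copy. So we have a model of $G^-$. Since $a+1\le b-1$, the interior of $R^*$ avoids both $L\cup Z$ and the copy of $M\cup Z$.
\end{proof}

Let $X=X_a\cup X_{a+1}$. Let $Y$ have an edge $zz'$ whenever a subpath of a path of $\mathcal P$ lies in $R_{a,a+1}$ and meets $X$ exactly in its ends $z\ne z'$. Regarding the vertices of $X\setminus S$ as new, we obtain a slot $(\tau,Y)$.

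To prove (i), let $C$ be a given component in the interior of $R_{a,a+1}$. Restrict the decomposition to the subtree defining $R_{a,a+1}$. Add $X$ to all bags on the path from $t_a$ to $t_{a+1}$, and attach a new bag $X$ to $t_a$. The bags on that path contain $s$, so this is a $3w$-decomposition. Now contract the subpaths defining $Y$ to edges, and contract all other vertices outside $C\cup X$ onto $C\cup X$. Bags stay connected and fitting is preserved. Hence $C$ passes the slot at $\theta$.

To prove (ii), let $R'$ witness that $C_0$ passes the slot at $\theta$. Delete the interior of $R^*$ from $H^*$, and glue $R'$ on its boundary. By Claim~\ref{cl:star} and Lemma~\ref{lem:replace}, the resulting graph is in $\cC$ and has diameter at most $D$. The model of Claim~\ref{cl:model} survives, with the edges of $Y$ in place of the deleted subpaths. It avoids $C_0$, and $R'$ contains $G[C_0\cup S]$. So $G$ is a minor of this graph, and it has a solution by Observation~\ref{obs:basic}(a).
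\end{proof}

\subsection{The algorithm for minor-closed classes}
\label{sub:genalgo}

Let $t$ bound the number of slots, and let $N=2^tN_0+w$. We assume that $G$ is connected or that (B) holds. We reject if $G\notin\cC$. Otherwise $G$ has treewidth less than $w$, and hence no $K_{w,w}$-minor. So a set of at least $w$ vertices has fewer than $w$ full components.

\paragraph{The reduction rule.} Suppose that some set $S$ with $|S|<w$ has at least $N$ full components. Choose $S$ and a family $\mathcal N$ of $N$ full components of $G\setminus S$ with the least total number of vertices.

Let $C\in\mathcal N$ and let $Z\subseteq C$ with $|Z|\le3w$. The components of $C\setminus Z$ with a given neighborhood $S'\subseteq S\cup Z$ are full components of $G\setminus S'$. There are fewer than $N$ of them, by minimality if $|S'|<w$ and by the remark above otherwise. So $C\setminus Z$ has at most $2^{4w}N$ components. Lemma~\ref{lem:dp} therefore applies to $C$ and to each graph $G[C\cup S]\cup Y$. In time $n^{O(w)}$ we learn whether $C$ is small, and which slots it passes at each $\theta\in[-8w,D]$. We then delete one component $C_0\in\mathcal N$, chosen as follows.

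\smallskip\noindent\emph{Case 1: $S=\emptyset$ and some $C_0\in\mathcal N$ is small.} Here $G$ is disconnected, so (B) holds. Suppose that $G\setminus C_0$ has a solution, and take a maximal one. Take also a maximal completion of $C_0$ of diameter at most $D-10w$. Apply (B) to the vertices given by Observation~\ref{obs:basic}(b). Distances between the two graphs are then at most
\[(D/2+w)+(2w+1)+(D/2-4w)\le D,\]
so $G$ has a solution.

\smallskip\noindent\emph{Case 2: otherwise.} For a set $\Sigma$ of slots, let $\theta_\Sigma(C)$ be the least $\theta\in[-8w,D]$ at which $C$ passes some slot of $\Sigma$, or $\infty$ if there is none. For each $\Sigma$, mark $N_0$ members of $\mathcal N$ with largest $\theta_\Sigma$. Let $C_0$ be an unmarked member.

Suppose that $G\setminus C_0$ has a solution. Let $\theta$ be given by Lemma~\ref{lem:pump} for $\mathcal F=\mathcal N\setminus\{C_0\}$, and let $\Sigma$ be the set of slots that $C_0$ does not pass at $\theta$. Passing is monotone in $\theta$, so $\theta_\Sigma(C_0)>\theta$. The $N_0$ components marked for $\Sigma$ thus pass no slot of $\Sigma$ at $\theta$. By (i), the slot that Lemma~\ref{lem:pump} provides for them lies outside $\Sigma$. So $C_0$ passes it at $\theta$, and $G$ has a solution by (ii).

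\smallskip
Conversely, in both cases a solution for $G$ gives one for $G\setminus C_0$, by Observation~\ref{obs:basic}(a). So the rule is safe. It also preserves connectivity, since another full component remains.

\paragraph{The algorithm itself.} We apply the rule as long as possible, which is at most $n$ times. In the reduced graph, deleting at most $w$ vertices leaves at most $2^wN$ components. We run Lemma~\ref{lem:dp} with $q=w$. A profile tells whether its graph is in $\cC$ and has diameter at most $D$. By (A), the profile of a solution is found whenever a solution exists.

To construct a solution, add edges to the original graph one at a time, as long as the answer stays positive. The final graph is itself a solution.

\begin{theorem}\label{thm:general}
Let $\cC$ be a fixed minor-closed class satisfying \textup{(A)}. Then $\cC$-\textsc{Diameter Improvement}, with $D$ part of the input, can be solved in time $n^{O(w)}$ on connected graphs. If $\cC$ also satisfies \textup{(B)}, this holds for all graphs.
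\end{theorem}

\begin{corollary}\label{cor:classes}
For every fixed $k\ge1$, a completion of minimum diameter can be found in time $n^{O(k)}$ in the class of $k$-outerplanar graphs, and in the class of graphs of treewidth at most $k$. In particular, the series-parallel variant (treewidth at most $2$) is polynomial.
\end{corollary}
\begin{proof}
Both classes are minor-closed. For treewidth at most $k$, the maximal graphs are connected and chordal, with cliques of size at most $k+1$. Joining two of them by any edge keeps the treewidth at most $k$. So (A) and (B) hold with $w=k+1$.

Recall that a graph is $k$-outerplanar if it has a plane embedding that vanishes after $k$ rounds of deleting the vertices on the outer face. The vertices deleted in round $i$ form \emph{layer} $i$. Drawing two such graphs side by side and joining them by an edge between their first layers preserves $k$-outerplanarity. In particular, maximal graphs are connected.

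Let $H$ be maximal, with at least three vertices (smaller graphs are trivial). Add a vertex $r$ in the outer face, adjacent to layer $1$. In each inner face, join a vertex of least layer to the others. Every vertex of layer $i+1$ shares a face with a vertex of layer $i$, so $r$ now has eccentricity at most $k$. Discard parallel edges and extend the graph to a triangulation $H^+$. The graph $H^+\setminus r$ is $k$-outerplanar and contains $H$, so it equals $H$. Thus every vertex of $H$ is within distance $k-1$ of the outer face, which gives (B) for every $w\ge k$.

Finally, take a breadth-first search tree of $H^+$ rooted at $r$. There is a tree decomposition of $H^+$ with one bag per face, formed by the tree paths from its three corners to $r$ (see~\cite{Epp00}). After deleting $r$, each bag is non-empty, connected, and of size at most $3k$. So (A) holds with $w=3k$. In both classes, we apply Theorem~\ref{thm:general} to each $D\le n$.
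\end{proof}

\end{document}
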